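\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The sign of the Euler characteristic of a tropical manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

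\begin{abstract}
By \cite{HSWW26}, an H-regular $d$-dimensional subvariety $X$ of a tropical abelian variety satisfies $(-1)^d\chi(X)\geq 0$. That paper asks for a version for $p$-forms and for a refinement in terms of tropical Chern classes. We give both for H-regular tropical manifolds, and we need no ambient variety. If $X$ is any compact tropical manifold without boundary whose local matroids are realizable over $\CC$, then $(-1)^{d-p}\chi(X,\cF^p)\geq 0$ for all $p$, the Todd cycles of $X$ are effective up to the expected sign, and $\chi(X)\neq 0$ if and only if $X$ has a vertex. We then show that the refinement is false for general matroids: in every positive characteristic there are realizable matroid fans whose Todd number has the wrong sign. Whether the global inequality holds without the realizability hypothesis is left open.
\end{abstract}

\maketitle

\section{Hirzebruch numbers of matroid fans}\label{sec-local}

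This section attaches numbers $T^0(M),\dots,T^d(M)$ to a matroid fan and determines their signs when the matroid is realizable over $\CC$. We write each number as an average of Euler characteristics over a compact torus, and then apply a vanishing theorem at almost every point of that torus.

All matroids are loopless. Unless we say otherwise, $M$ has ground set $E$ and rank $d+1$, and $F$ runs over its non-empty proper flats. We write $x(S)=\sum_{e\in S}x_e$, denote the fractional part of $a\in\RR$ by $\{a\}$, and let $P(M)\subseteq\RR^E$ be the base polytope.

\begin{definition}[Matroid fans]
The \emph{matroid fan} $B(M)\subseteq\RR^E/\RR(1,\dots,1)$ is the union of the cones spanned by the indicator vectors of chains of flats. These cones form its \emph{fine} fan structure. The lineality space of $B(M)$ is zero if and only if $M$ is connected. For a fan $\Sigma$ we let $\cF^p(\Sigma)$ be the dual of $\sum_{\sigma\in\Sigma}\bigwedge^p\operatorname{span}(\sigma)$. It depends only on the support of $\Sigma$.
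\end{definition}

\begin{notation}\label{not-W}
Let $M$ be realized by linear forms $\ell_e$ on a $(d+1)$-dimensional vector space $V$ over an algebraically closed field. Let $U\subseteq\PP(V)$ be the complement of the arrangement, embedded in a torus by the $\ell_e$. Let $\Sigma$ be any unimodular fan with support $B(M)$, and let $W$ be the closure of $U$ in the toric variety of $\Sigma$. We use the following known facts.
\begin{enumerate}
\item[(a)] The variety $W$ is smooth and proper and meets all torus orbits transversally \cite{LQ11}. Hence $W\setminus U$ is a simple normal crossing divisor with components $D_\rho$ indexed by the rays of $\Sigma$. The open stratum $U_\sigma$ of a cone $\sigma$ is again an arrangement complement, and its tropicalization is the support of the star fan $\Sigma/\sigma$. We write $W_\sigma$ for its closure.
\item[(b)] The $p$-th Betti number of $U$ is $\dim\cF^p(B(M))$ \cite{OT92,Z13}. Over $\CC$ the group $H^p(U)$ has Hodge type $(p,p)$ \cite{S93}, so this Betti number equals $\chi(W,\Omega^p_{\log})$.
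\end{enumerate}
Here and below $\Omega^p_{\log}$ and $T_{\log}$ are the logarithmic bundles with respect to the whole boundary. The restriction of $T_{\log}$ to $W_\sigma$ is an extension of the logarithmic tangent bundle of $W_\sigma$ by a trivial bundle.
\end{notation}

Later we will have to compare realizations that are unrelated to each other. The next lemma makes this possible.

\begin{lemma}\label{lem-intrinsic}
Let $R_\sigma$ be the rational Chow ring of $W_\sigma$ modulo numerical equivalence.
\begin{enumerate}
\item[(a)] The ring $R_\sigma$ is generated by the boundary divisors. Together with these generators, its degree map and the Chern classes of $T_{\log}$, it depends only on the fan $\Sigma/\sigma$.
\item[(b)] The Chern numbers of $T_{\log}$ on $W$ depend only on $B(M)$. They all vanish if $M$ is disconnected.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Every open stratum is an open subset of an affine space. Hence the Chow groups of $W_\sigma$ are spanned by the closed strata, which are products of boundary divisors. The linear functions on $\Sigma/\sigma$ give relations that rewrite any monomial in these divisors as a combination of closed strata. A stratum of dimension zero is a single point. So the degrees of all monomials, and with them the ring $R_\sigma$, are determined by $\Sigma/\sigma$.

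The class $c_j(T_{\log})\in R_\sigma$ is determined by its degrees on the $j$-dimensional strata $W_\tau\subseteq W_\sigma$. Such a degree is the topological Euler characteristic of $U_\tau$, which equals $\sum_p(-1)^p\dim\cF^p(\Sigma/\tau)$.

(b): Two fan structures have a common unimodular refinement. A refinement induces a birational morphism under which $T_{\log}$ pulls back to $T_{\log}$. Together with (a) this gives the first claim. If $M=M_1\oplus M_2$, then $U=U_1\times U_2\times\mathbb G_m$, and we may take $W=W_1\times W_2\times\PP^1$. The Chern classes of $T_{\log}$ are then pulled back from a variety of dimension $d-1$.
\end{proof}

\begin{definition}[Hirzebruch numbers]
For a realizable matroid $M$ and $0\leq p\leq d$ we set
$$T^p(M):=\int_W\ch(\Omega^p_{\log})\cdot\td(T_{\log}).$$
We call $T^0(M)$ the \emph{Todd number} of $M$.
\end{definition}

\begin{remark}\label{rem-tropical}
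These are tropical intersection numbers. The Euler characteristics of the $U_\tau$ are the weights of the Chern cycles of $B(M)$ defined in \cite{LRS20,LRS23}. By lemma \ref{lem-intrinsic} the Chern cycle of codimension $j$ is therefore cut out by a sum of products of tropical Cartier divisors, namely by $c_j(T_{\log})$. Intersecting with such a cycle amounts to applying these divisors; see \cite{A12} for uniform matroids and \cite{FR13} in general.

Let $\Td_k$ be the cycle of codimension $k$ obtained by evaluating the $k$-th Todd polynomial on the Chern cycles. It follows that $\Td_k$ has weight $\int_{W_\tau}\td(T_{\log})$ on a cone $\tau$ of codimension $k$. In particular $\Td_d=T^0(M)\cdot\{0\}$.
\end{remark}

For the rest of the section we use the fine fan structure. Then $W$ is the wonderful compactification. It is projective and has one boundary divisor $D_F$ for each $F$. The pull-back of the hyperplane class of $\PP(V)$ is $H=\sum_{F\ni e}D_F$, for any $e\in E$.

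\begin{definition}[Twisted Euler characteristics]\label{def-h}
For $x\in\RR^E$ with $x(E)=0$ let $\dv x:=\sum_F x(F)D_F$ and
$$h^p_M(x):=(-1)^{d-p}\chi\bigl(W,\Omega^p_{\log}\otimes\cO(\lfloor\dv x\rfloor)\bigr).$$
For integral $x$ the divisor $\dv x$ is the divisor of the rational function $\prod\ell_e^{x_e}$. Hence $h^p_M$ is a function on the compact group
$$\TT_E:=\{x\in(\RR/\ZZ)^E\mid x(E)=0\},$$
which we equip with its Haar probability measure. A point $x$ is \emph{generic} if $x(S)\notin\ZZ$ for all non-empty $S\subsetneq E$. The function $h^p_M$ takes finitely many values and is locally constant at generic points.
\end{definition}

Serre duality gives $h^0_M(x)=\chi(W,K_W-\lfloor\dv x\rfloor)$. If a point of $\TT_E$ is represented by $x\in\RR^E$ with $x(E)=s\in\ZZ$, this divisor class is
\begin{equation}\label{eq-class}
(s-d-1)H+\sum_F\bigl(\rk F-1-\lfloor x(F)\rfloor\bigr)D_F.
\end{equation}

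Over $\CC$ the numbers $h^p_M(x)$ are Hodge numbers of unitary local systems, see \cite{B09}. Averaging them corresponds to passing to Kummer coverings of growing degree, as in \cite{H83}.

\begin{proposition}\label{prop-average}
For a matroid $M$ that is realizable over any field we have
$$(-1)^{d-p}T^p(M)=\int_{\TT_E}h^p_M(x)\,dx.$$
\end{proposition}
\begin{proof}
Since $\dv x$ is numerically trivial, the Chern character of $\cO(\lfloor\dv x\rfloor)$ is numerically $\prod_F\exp(-\{x(F)\}D_F)$. A monomial in the $D_F$ vanishes unless the flats occurring in it form a chain $F_1\subsetneq\dots\subsetneq F_k$. For a chain the homomorphism
$$\TT_E\to(\RR/\ZZ)^k,\qquad x\mapsto(x(F_1),\dots,x(F_k))$$
is surjective. So the numbers $\{x(F_i)\}$ are independent and uniformly distributed in $[0,1)$. The average of the Chern character is therefore $\prod_F(1-e^{-D_F})/D_F$.

The exact sequence $0\to T_{\log}\to T_W\to\bigoplus_F\cO_{D_F}(D_F)\to 0$ gives
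\begin{equation}\label{eq-todd}
\td(T_W)=\td(T_{\log})\cdot\prod_F\frac{D_F}{1-e^{-D_F}}.
\end{equation}
The claim now follows from the Hirzebruch--Riemann--Roch theorem.
\end{proof}

\begin{theorem}\label{thm-local}
Let $M$ be realizable over $\CC$. Then
\begin{enumerate}
\item[(a)] $(-1)^{d-p}T^p(M)\geq 0$ for all $p$,
\item[(b)] $T^0(M)\neq 0$ if and only if $M$ is connected,
\item[(c)] the cycle $(-1)^k\Td_k$ on $B(M)$ has non-negative weights for all $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a): We use the following vanishing theorem \cite[\S 6]{EV92}. Let $W$ be a complex projective manifold of dimension $d$, and let $\sum D_i$ be a simple normal crossing divisor with affine complement. If $L$ is a line bundle with $L^N=\cO(\sum a_iD_i)$ and $0<a_i<N$ for all $i$, then
$$H^q(W,\Omega^p_{\log}\otimes L^{-1})=0\quad\text{for }p+q\neq d.$$

For generic rational $x$ this applies to $L=\cO(-\lfloor\dv x\rfloor)$, with $N$ a common denominator and $a_F=N\{x(F)\}$. Since $\lfloor\dv x\rfloor$ is locally constant at generic points, the vanishing holds for all generic $x$. Thus $h^p_M(x)\geq 0$ almost everywhere, and proposition \ref{prop-average} gives (a). For later use we note that for generic $x$
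\begin{equation}\label{eq-sections}
h^0_M(x)=\dim H^0(W,K_W-\lfloor\dv x\rfloor).
\end{equation}

(b): If $M$ is disconnected, then $T^0(M)=0$ by lemma \ref{lem-intrinsic}. If $M$ is connected, then $P(M)$ has dimension $|E|-1$. Every $x$ in its relative interior satisfies $x(E)=d+1$ and $x(F)<\rk F$ for all $F$. For such $x$ the divisor \eqref{eq-class} is effective. By \eqref{eq-sections} we get $h^0_M\geq 1$ on a set of positive measure.

(c): A stratum $W_\tau$ of dimension $k$ is a product of wonderful compactifications of minors of $M$. By remark \ref{rem-tropical} the weight of $\tau$ is the product of the Todd numbers of these minors. Now apply (a).
\end{proof}

\begin{example}\label{ex-uniform}
For the uniform matroid $U_{d+1,n}$ we may take $W=\PP^d$, and \eqref{eq-todd} shows that $T^0(U_{d+1,n})$ is the coefficient of $H^d$ in $\bigl((1-e^{-H})/H\bigr)^{n-d-1}$. For instance
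$$T^0(U_{2,n})=1-\frac n2\qquad\text{and}\qquad T^0(U_{d+1,d+2})=\frac{(-1)^d}{(d+1)!}.$$
\end{example}

\section{Euler characteristics of compact tropical manifolds}\label{sec-global}

We now add up the local numbers of section \ref{sec-local} over a compact tropical manifold. The inequality $(-1)^d\chi(X)\geq 0$ is proved in \cite[theorem 1.1]{HSWW26} by Morse theory on an ambient tropical abelian variety. The numbers $T^p$ are intrinsic, so our argument applies to abstract manifolds, with arbitrary monodromy and without a polarization. The result is a tropical counterpart of the conjecture that $(-1)^{d-p}\chi(Y,\Omega^p)\geq 0$ for compact K\"ahler manifolds $Y$ with nef cotangent bundle \cite{AMW23}.

\begin{definition}[Compact tropical manifolds]\label{def-manifold}
Let $X$ be a finite complex of polytopes with rational slopes, in which any two cells that meet do so in a common face. We call $X$ a \emph{compact tropical manifold} of dimension $d$ if the open star of each cell comes with a chart that identifies it with an open subset of a $d$-dimensional matroid fan. The charts are required to be affine on the cells, to respect their tangent lattices, and to differ on overlaps by affine maps with integral linear part. There are no points at infinity.

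The tangent cone of $X$ at a point $v$ is then a matroid fan $B(M_v)$, where $M_v$ is a direct sum of minors of the matroid of a chart. We call $v$ a \emph{vertex} of $X$ if $M_v$ is connected. We call $X$ \emph{locally complex} if the matroids of the charts are realizable over $\CC$. In this case so are all $M_v$.

For a cell $\sigma$ let $\cF^p(\sigma):=\cF^p(B(M_v))$ with $v$ in the relative interior of $\sigma$. The Euler characteristics of tropical cohomology \cite{IKMZ19} are
$$\chi(X,\cF^p)=\sum_q(-1)^q\dim H^{p,q}(X)=\sum_\sigma(-1)^{\dim\sigma}\dim\cF^p(\sigma).$$
They are invariant under subdivision, and $\chi(X,\cF^0)=\chi(X)$.
\end{definition}

\begin{remark}
A matroid fan is H-regular in the sense of \cite{HSWW26} exactly when the matroid is realizable over $\CC$. One direction is noted in \cite[section 2]{HSWW26}. The other holds because a variety that tropicalizes to a matroid fan is linear \cite{KP11}. Note also that manifolds built from products of uniform matroid fans, as in \cite{A12}, are locally complex.
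\end{remark}

\begin{theorem}\label{thm-global}
Let $X$ be a compact, locally complex tropical manifold of dimension $d$. Then
\begin{enumerate}
\item[(a)] $(-1)^{d-p}\chi(X,\cF^p)\geq 0$ for all $p$,
\item[(b)] $(-1)^d\chi(X)>0$ if $X$ has a vertex, and $\chi(X)=0$ otherwise,
\item[(c)] the cycles $(-1)^k\Td_k(X)$ are effective, and $\deg\Td_d(X)=\chi(X)$.
\end{enumerate}
\end{theorem}

The link with section \ref{sec-local} is the following formula. For $p=0$ it is a case of a conjecture in \cite{LRS23}; for surfaces see that paper and \cite{C15}. The alternating sum over $p$ is the Poincar\'e--Hopf theorem of \cite{R20}. Our proof imitates the Riemann--Roch computation on the special fibre of a semistable degeneration, although no such degeneration need exist.

\begin{proposition}\label{prop-sum}
For $X$ as in theorem \ref{thm-global} we have
$$\chi(X,\cF^p)=\sum_{v\text{ vertex of }X}T^p(M_v).$$
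\end{proposition}
\begin{proof}
First we reduce to the case of a unimodular triangulation. The lattice lengths of the edges of $X$ satisfy linear equations with integer coefficients, which say that the boundary of each $2$-cell closes up. Choose a rational solution close to the given one. It deforms each cell into a polytope with the same normal fan, and these polytopes are glued as before. The new complex has the same face poset and the same tangent cones, with the same linear maps between them. So it is again a tropical manifold, and neither side of the formula has changed.

After rescaling, all cells are lattice polytopes. By \cite[chapter III, theorem 4.1]{KKMS73}, a further rescaling admits a triangulation into unimodular simplices. We identify a simplex with the set of its $0$-cells. By lemma \ref{lem-intrinsic}(b) we may extend the sum in the claim over all $0$-cells.

Next we attach a ring to each simplex $\sigma$. The triangulation induces a unimodular fan on the tangent cone at each $0$-cell $v$. A complex realization of $M_v$ gives a variety $W_v$ as in notation \ref{not-W}. For $v\in\sigma$ the simplex $\sigma$ corresponds to a stratum $W_\sigma\subseteq W_v$. By lemma \ref{lem-intrinsic}(a), the ring $R_\sigma$ and its degree map $\int_\sigma$ do not depend on the choice of $v\in\sigma$. Neither does the class
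$$t:=\bigl(\ch(\Omega^p_{\log})\cdot\td(T_{\log})\bigr)\big|_{W_\sigma}\in R_\sigma,$$
formed with the bundles of $W_v$, because it is a polynomial in the Chern classes. For $\sigma\subseteq\sigma'$ there is a restriction map $R_\sigma\to R_{\sigma'}$, and it preserves $t$.

For every $0$-cell $w$ we define a divisor class $y_w\in R_\sigma$. If $w$ is in the link of $\sigma$, it is the corresponding boundary divisor. If $\sigma\cup\{w\}$ is not a simplex, it is zero. The classes $y_w$ with $w\in\sigma$ are defined by the condition
\begin{equation}\label{eq-affine}
\sum_w f(w)\,y_w=0
\end{equation}
for all functions $f$ on the star of $\sigma$ that are affine in a chart around $\sigma$. This condition has a unique solution. Indeed, $f$ can take arbitrary values on the $0$-cells of $\sigma$, and if $f$ vanishes on $\sigma$, then \eqref{eq-affine} is one of the linear relations among the boundary divisors of $W_\sigma$.

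The restriction $R_\sigma\to R_{\sigma'}$ sends $y_w$ to $y_w$. For $w\notin\sigma'$ this follows from transversality. For $w\in\sigma'$ it then follows from \eqref{eq-affine}, since affine functions around $\sigma$ take arbitrary values on $\sigma'$. Taking $f=1$ we see that
$$Y:=\sum_w y_w$$
is zero in every $R_\sigma$.

Now regard the $y_w$ as variables and put $y_\sigma:=\prod_{w\in\sigma}y_w$. We define a linear functional $I$ on power series without constant term. For a monomial $m$ with support $\sigma$ let $I(m):=\int_\sigma t\cdot m/y_\sigma$ if $\sigma$ is a simplex, and $I(m):=0$ otherwise. Only finitely many monomials have non-zero value. By the projection formula,
$$I(y_\sigma g)=\int_\sigma t\cdot g$$
for every simplex $\sigma$ and every power series $g$. As $Y$ vanishes in each $R_v$, this implies $I(Yg)=0$ whenever $g$ has no constant term. Moreover $I(Y)=\sum_vT^p(M_v)$.

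Let $Q:=\prod_w y_w/(1-e^{-y_w})$ and let $\sigma$ be a simplex of dimension $k$. We apply the Hirzebruch--Riemann--Roch theorem and \eqref{eq-todd} on $W_\sigma$, and then notation \ref{not-W}(b):
\begin{align*}
I\Bigl(Q\prod_{w\in\sigma}(1-e^{-y_w})\Bigr)
&=\int_\sigma t\prod_{w\notin\sigma}\frac{y_w}{1-e^{-y_w}}
=\chi\bigl(W_\sigma,\Omega^p_{\log}|_{W_\sigma}\bigr)\\
&=\sum_j\binom{k}{p-j}b_j(U_\sigma)=\dim\cF^p(\sigma).
\end{align*}
The last equality holds because the tangent cone along $\sigma$ is the product of $\RR^k$ and the star fan. If $\sigma$ is a non-empty set of $0$-cells that is not a simplex, the left hand side is zero. Summing over all non-empty $\sigma$ with signs $(-1)^{|\sigma|-1}$ yields
$$\chi(X,\cF^p)=I\bigl(Q\,(1-e^{-Y})\bigr)=I(Y)=\sum_vT^p(M_v).$$
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-global}]
Parts (a) and (b) follow from proposition \ref{prop-sum} and theorem \ref{thm-local}(a), (b). The Chern cycles of $X$ and their products are computed in charts. So (c) follows from theorem \ref{thm-local}(c), remark \ref{rem-tropical} and the case $p=0$ of the proposition.
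\end{proof}

\begin{example}
For $d=1$ and $p=0$ the proposition reads $\chi(X)=\sum_v(1-\operatorname{val}(v)/2)$. If all charts of $X$ map to the tropical hyperplane $B(U_{d+1,d+2})$, then example \ref{ex-uniform} shows that $X$ has exactly $(d+1)!\,|\chi(X)|$ vertices. This extends the count of $2g-2$ vertices for a trivalent graph of genus $g$.
\end{example}

\section{Todd numbers in positive characteristic}\label{sec-negative}

The weights of the Chern cycles have the expected signs for every matroid \cite{LRS20}. One might therefore hope that theorem \ref{thm-local} holds for every matroid too. We show in this section that it does not.

\begin{theorem}\label{thm-negative}
For every prime $q$ and every sufficiently large $d$ there is a matroid $M$ of rank $d+1$, realizable over $\FF_q$, with $(-1)^dT^0(M)<0$.
\end{theorem}

The function $h^0_M$ of a finite projective plane is negative on a small part of $\TT_E$, but its average is positive. We will extend the matroid in such a way that the average concentrates at a prescribed point.

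\begin{definition}[Series-parallel extensions]\label{def-extension}
Fix an element $o\in E$, an integer $K\geq 2$ and integers $N_e\geq 1$ for $e\neq o$. Put $N:=\sum_{e\neq o}N_e$. Let $M'$ be obtained from $M$ by replacing each $e\neq o$ by $N_e$ parallel elements $(e,j)$, and then each $(e,j)$ by $K$ elements $(e,j,k)$ in series. We denote its ground set by $E'$.

Thus a basis of $M'$ arises from a basis $B$ of $M$ as follows. Keep $o$ if $o\in B$. For every other $e\in B$ take all $K$ elements of one class $(e,j)$. From each remaining class take $K-1$ elements.

If $M$ is realized by the forms $\ell_e$ on $V$, then $M'$ is realized by $\ell_o$ and the coordinates $u_{e,j,k}$ on the space
$$\Bigl\{(v,u)\Bigm|v\in V,\ \sum_{k=1}^Ku_{e,j,k}=\ell_e(v)\text{ for all }e,j\Bigr\}.$$
\end{definition}

\begin{lemma}\label{lem-linear}
A linear relation $\sum_ia_i\mathbf 1_{P(M_i)}=0$ between matroids on $E$ implies $\sum_ia_i\mathbf 1_{P(M_i')}=0$.
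\end{lemma}
\begin{proof}
For $z\in[0,1]^{E'}$ put $z_{e,j}:=\sum_kz_{e,j,k}-(K-1)$ and $z_e:=\sum_jz_{e,j}$. Let $C$ be the set of those $z$ with all $z_{e,j}\geq 0$, and let $\pi(z):=(z_e)_{e\in E}$. Neither $C$ nor $\pi$ depends on the matroid. So it suffices to show that $P(M')=C\cap\pi^{-1}(P(M))$.

The right hand side is convex and contains the vertices of $P(M')$. Conversely, let $z$ lie in it. Choose a random basis $B$ of $M$ whose indicator vector has mean $\pi(z)$. For $e\in B\setminus\{o\}$ let $(e,j)$ be the full class with probability $z_{e,j}/z_e$. From each class that is not full, omit the element $(e,j,k)$ with probability $(1-z_{e,j,k})/(1-z_{e,j})$. The result is a random basis of $M'$ with mean $z$.
\end{proof}

\begin{lemma}\label{lem-product}
Let $M$ be realizable over any field, and let $x'\in\TT_{E'}$ be generic. Define $x\in\TT_E$ by $x_o:=x'_o$ and $x_e:=\sum_{j,k}x'_{e,j,k}$. Then
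$$h^0_{M'}(x')=\begin{cases}h^0_M(x)&\text{if }\sum_k\{-x'_{e,j,k}\}<1\text{ for all }e,j,\\ 0&\text{otherwise.}\end{cases}$$
\end{lemma}
\begin{proof}
We represent $x'$ by a real vector with sum zero. Note that $x$ is generic as well.

Assume first that $M$ is realized over $\CC$. Let $\varphi$ be a product of real powers of absolute values of rational functions on a smooth proper complex variety. If the divisor $\Delta$ of $\varphi$ has simple normal crossing support, then the sections of the canonical bundle twisted by $-\lfloor\Delta\rfloor$ are exactly the rational top forms $\omega$ for which $\varphi^{-2}|\omega|^2$ is integrable. This space does not depend on the birational model. By \eqref{eq-sections} its dimension is $h^0_{M'}(x')$ when we take the wonderful compactification of $M'$ and
$$\varphi=|\ell_o|^{x'_o}\prod|u_{e,j,k}|^{x'_{e,j,k}}.$$

The functions $w_{e,j,k}:=u_{e,j,k}/\ell_e$ satisfy $\sum_kw_{e,j,k}=1$. They identify this variety birationally with $W\times(\PP^{K-1})^N$, and there
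$$\varphi=\prod_{e\in E}|\ell_e|^{x_e}\cdot\prod|w_{e,j,k}|^{x'_{e,j,k}}.$$
On the factor $\PP^{K-1}$ belonging to $(e,j)$ the divisor of $\varphi$ is supported on $K+1$ hyperplanes in general position. Its coefficients are $\xi_k:=x'_{e,j,k}$ for $1\leq k\leq K$, and $-\sum_k\xi_k$ at infinity. The twisted canonical bundle on this factor has degree
$$-K-\sum_k\lfloor\xi_k\rfloor-\Bigl\lfloor-\sum_k\xi_k\Bigr\rfloor=-\Bigl\lfloor\sum_k\{-\xi_k\}\Bigr\rfloor.$$
So its space of sections has dimension one if $\sum_k\{-\xi_k\}<1$, and is zero otherwise. The factor $W$ contributes $h^0_M(x)$ by \eqref{eq-sections}. The K\"unneth formula proves the claim over $\CC$.

For other fields we use two known results.
\begin{enumerate}
\item[(i)] The function $\mathbf 1_{P(M)}$ is an integer combination of the functions $\mathbf 1_{P(M_i)}$ of loopless Schubert matroids $M_i$ of the same rank \cite{DF10}. These matroids are realizable over $\CC$.
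\item[(ii)] For fixed integers $n_S$, $S\subseteq E$, the number $\chi(W,\cO(\sum_Fn_FD_F))$ depends only on the matroid, and not on the field or the realization. As a function of the matroid it respects all linear relations between the functions $\mathbf 1_{P(M)}$ \cite{LLPP24}.
\end{enumerate}
By (ii) and lemma \ref{lem-linear}, both sides of the claimed equation respect these relations as functions of $M$. By (i) the claim follows from the complex case.
\end{proof}

\begin{proposition}\label{prop-concentrate}
Let $M$ be realizable over any field, and let $d'+1$ be the rank of $M'$. Let $a_{e,j}$ be independent random variables with density $K(1-a)^{K-1}$ on $[0,1]$. Define a random point $x\in\TT_E$ by $x_e:=\sum_{j=1}^{N_e}a_{e,j}$ for $e\neq o$. Then
$$(-1)^{d'}T^0(M')=(K!)^{-N}\,\mathbb E\bigl[h^0_M(x)\bigr].$$
If $\bar x\in\TT_E$ is generic and $N_e=\lceil K\{\bar x_e\}\rceil$, then this expectation tends to $h^0_M(\bar x)$ as $K\to\infty$.
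\end{proposition}
\begin{proof}
We apply proposition \ref{prop-average} to $M'$. For a random point $x'\in\TT_{E'}$ the numbers $z_{e,j,k}:=\{-x'_{e,j,k}\}$ are independent and uniform in $[0,1)$, since the coordinate $x'_o$ absorbs the condition on the sum. By lemma \ref{lem-product} the integrand vanishes unless $\sum_kz_{e,j,k}<1$ for all $e,j$. This event has probability $(K!)^{-N}$.

Conditioned on it, the variables $a_{e,j}:=1-\sum_kz_{e,j,k}$ are independent with the stated density, and $x_e\equiv\sum_ja_{e,j}$ modulo $\ZZ$. This proves the formula.

Each $a_{e,j}$ has mean $1/(K+1)$ and variance less than $1/(K+1)^2$. For the given choice of $N_e$, Chebyshev's inequality shows that $x$ converges to $\bar x$ in probability. The function $h^0_M$ is bounded and is constant near $\bar x$, so the expectation converges.
\end{proof}

It remains to find one negative value. The divisor we use is the one with which Cascini and Tanaka disprove Kawamata--Viehweg vanishing on rational surfaces in positive characteristic \cite{CT18}.

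\begin{proof}[Proof of theorem \ref{thm-negative}]
Let $M$ be the matroid of the projective plane over $\FF_q$. It has $n=q^2+q+1$ elements and $n$ flats of rank two, each of size $q+1$. The surface $W$ is the blow-up of $\PP^2$ in $n$ points. For $x\in(0,1)^E$ with $x(E)=s\in\ZZ$, the Riemann--Roch formula for the divisor \eqref{eq-class} gives
\begin{equation}\label{eq-plane}
h^0_M(x)=\binom{s-1}{2}-\sum_{\rk F=2}\binom{\lfloor x(F)\rfloor}{2}.
\end{equation}

Take $\bar x_e=(q^2+1)/n$ for all $e$. This point is generic because $q^2+1$ and $n$ are coprime. We have $s=q^2+1$ and $\bar x(F)=q+1/n$ for every flat of rank two. Therefore
$$h^0_M(\bar x)=\binom{q^2}{2}-n\binom q2=-\binom q2<0.$$
By proposition \ref{prop-concentrate} we get $(-1)^{d'}T^0(M')<0$ for large $K$, and $M'$ is realizable over $\FF_q$.

A parallel connection with $U_{2,3}$ preserves realizability over $\FF_q$ and multiplies the arrangement complement by $\PP^1\setminus\{0,1,\infty\}$. It raises the dimension by one and multiplies $T^0$ by $-1/2$. Repeating this gives examples in all larger dimensions.
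\end{proof}

\begin{example}
For $q=2$ the construction can be made explicit. Let $M$ be the Fano matroid, and take $K=7m-1$ and $N_e=5m$ for the six elements $e\neq o$. Each of the six sums $x_e$ has mean $5/7$ and variance less than $5/(49m)$. So with probability greater than $1-480/m$ they all differ from $5/7$ by less than $1/28$.

In this case $x_o=5-\sum_{e\neq o}x_e$ lies in $(0,1)$, and $2<x(F)<3$ for all seven lines. Then \eqref{eq-plane} gives $h^0_M(x)=6-7=-1$. At any other generic point it gives $h^0_M(x)\leq 10$. The expectation is thus less than $-1+5280/m$.

Hence $m=5280$ yields a binary matroid whose Todd number has the wrong sign. Its rank is $3+30m(7m-2)<6\cdot10^9$. We have not tried to make the rank small.
\end{example}

\begin{remark}
Theorem \ref{thm-negative} shows that the signed positivity of Todd cycles, unlike that of Chern cycles, depends on realizability. It is a local statement. We do not know whether parts (a) and (b) of theorem \ref{thm-global} hold for compact tropical manifolds with arbitrary local matroids. If they do, they cannot be proved by bounding the Todd number at each vertex separately.
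\end{remark}

\end{document}
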